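\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Log}{\mathrm{Log}}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Fk}{\mathrm{Fork}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Dia}{\lozenge}

\title{On the Finite Axiomatisability of Modal Logics\\ of Horn Classes of Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study classes of Kripke frames defined by universal Horn conditions, possibly with equality. The modal logic of a class defined by one Horn sentence is known to be decidable, but the sentence need not be modally definable, and the general methods of axiomatisation then give infinitely many axioms. We show that this logic is always finitely axiomatisable, by Sahlqvist formulas in one variable which can be computed from the sentence. Finite axiomatisability extends to every infinite Horn theory that fails in the integers with successor, and to every Horn theory over serial frames. These results are sharp in two respects: the remaining infinite theories define continuum many logics, and the theorem fails for Horn sentences with two relations.
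\end{abstract}

\section{Introduction}

A universal Horn clause about a Kripke frame says that a finite pattern of edges forces a further edge, forces two worlds to coincide, or does not occur. Reflexivity, symmetry, transitivity, euclideanness and functionality are all of this form. Each of these five conditions corresponds to a modal axiom, which axiomatises the logic of its frames. An arbitrary Horn condition need not correspond to any axiom, but its frames still determine a logic. In this paper we ask whether that logic has a finite axiomatisation.

This is a case of a basic problem of modal logic: given a first-order condition on frames, axiomatise its logic and determine whether finitely many axioms suffice. Hodkinson~\cite{Hod} gave a general method for the first part, which produces infinite sets of axioms. This cannot be avoided even for the condition $\forall x\exists y\,(xRy\wedge yRy)$, as Hughes showed~\cite{Hug}. Kikot~\cite{Kik15} solved the second part for conditions $\forall x\exists\bar y\bigwedge uRv$, and pointed to fragments with decidable implication as the place to look for further criteria. Universal Horn sentences are such a fragment. The decidability and complexity of their logics are fully understood~\cite{HS,MO,MOK}, but to our knowledge finite axiomatisability has remained open.

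\paragraph{\em Horn clauses and tree clauses.}
If the pattern of a clause is a rooted tree, then the clause corresponds to a Sahlqvist formula. Other clauses act on the logic indirectly. For instance, the clause
\[
 xRy\wedge zRy\wedge zRw\to xRw
\]
holds in all trees, so its logic is $\K$. Together with transitivity, however, it gives a proper extension of $\mathbf{K4}$ (Example~\ref{ex:dif}). One therefore cannot translate a sentence clause by clause. The logic is axiomatised by \emph{all} tree-shaped consequences of the sentence, and our task is to show that finitely many of them imply the rest.

\paragraph{\em Shortcuts and strands.}
The proof depends on whether the condition holds in the frame $\Z=(\mathbb Z,\{(i,i+1)\mid i\in\mathbb Z\})$, which we call the \emph{line}. If it fails there, it forces jumps or short cycles along every long branch of a tree. With these shortcuts available, Dickson's lemma gives a finite basis, even for an infinite theory. If it holds there, all forced edges join consecutive levels, and no such general argument can work. We then use the finiteness of the sentence to show that the only information crossing a suitable band of levels is an equivalence relation on branches.

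\paragraph{\em Summary of results.} We prove the following.
\begin{itemize}
\item The logic of every universal Horn sentence is axiomatised by finitely many Sahlqvist formulas in one variable, computable from the sentence (Theorem~\ref{thm:main}). In particular, it is decidable whether two Horn sentences have the same logic.
\item The logic of an infinite Horn theory is finitely axiomatisable if the theory fails on the line (Theorem~\ref{thm:offline}). The logic of the serial frames of any Horn theory is finitely axiomatisable (Theorem~\ref{thm:serial}).
\item Infinite Horn theories that hold on the line define continuum many logics (Theorem~\ref{thm:continuum}). With two relations, a sentence of two clauses can already have a logic with no finite axiomatisation (Proposition~\ref{prop:two}).
\end{itemize}

\paragraph{\em Outline of the paper.}
Section~\ref{sec:prelim} reduces the problem to one about tree clauses. Sections~\ref{sec:off} and~\ref{sec:on} treat conditions that fail and hold on the line, respectively. Section~\ref{sec:main} derives the main theorem and some consequences. Section~\ref{sec:limits} examines its hypotheses, and Section~\ref{sec:related} discusses related and future work.

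\section{Horn classes and tree clauses}\label{sec:prelim}

We use the basic modal language and its Kripke semantics~\cite{BRV}. The least normal logic containing a set $\Sigma$ of formulas is written $\K\oplus\Sigma$. By Sahlqvist's theorem~\cite{Sah,BRV}, if $\Sigma$ consists of Sahlqvist formulas, then $\K\oplus\Sigma$ is the logic of the frames validating $\Sigma$. We also use Dickson's lemma: every infinite sequence in $\mathbb N^r$ has an infinite subsequence that is non-decreasing in each coordinate.

An \emph{atom} is an expression $uRv$, $u=v$ or $\bot$. A \emph{Horn clause} is the universal closure of an implication whose \emph{body} is a finite, possibly empty, conjunction of $R$-atoms and whose \emph{head} is an atom. Equalities in bodies can be removed by substitution, so nothing is lost by excluding them. A \emph{Horn theory} is a set of Horn clauses, and a \emph{Horn sentence} is a finite one. We write $\Log(\Phi)$ for the set of modal formulas valid in all frames satisfying $\Phi$.

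A \emph{homomorphism} of frames is a map preserving $R$. A \emph{walk} of length $n$ is a sequence $w_0Rw_1R\cdots Rw_n$. Trees are rooted, have edges from parent to child, and are finite unless stated otherwise. The \emph{level} $\lev(u)$ of a node is its distance from the root. Its \emph{height} $\hgt(u)$ is the length of a longest walk starting at $u$, and $\hgt(T)$ is the height of the root of $T$.

Let $\Eq$ consist of reflexivity, symmetry and transitivity of $=$, together with
\[
 u=u'\wedge uRv\to u'Rv \qquad\text{and}\qquad v=v'\wedge uRv\to uRv'.
\]
For a possibly infinite tree $T$, let $T^\Phi$ be the least set of atoms over the nodes of $T$ that contains the edges of $T$ and is closed under $\Phi\cup\Eq$. If $\bot\notin T^\Phi$, then the quotient of $T$ by the equalities in $T^\Phi$, with the edges given by $T^\Phi$, is a frame satisfying $\Phi$. The atoms true in this quotient are exactly those of $T^\Phi$.

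\subsection{Tree clauses and their axioms}

\begin{definition}
A \emph{tree clause} is a pair $(T,\alpha)$ of a tree and an atom over its nodes, read as the Horn clause with the edges of $T$ as body and $\alpha$ as head. We write $\Theta(\Phi)$, or just $\Theta$, for the set of tree clauses implied by $\Phi$. A \emph{basis} for $\Phi$ is a subset of $\Theta$ that implies all of $\Theta$.
\end{definition}

A frame $F$ satisfies $(T,\alpha)$ iff $f(\alpha)$ is true for every homomorphism $f:T\to F$. By the remark on quotients, $(T,\alpha)\in\Theta$ iff $\alpha\in T^\Phi$ or $\bot\in T^\Phi$. Membership in $\Theta$ is therefore decidable when $\Phi$ is finite.

To turn $(T,\alpha)$ into a modal formula, we label some nodes. If $\alpha$ is $xRy$, label $x$ with $\Box p$ and $y$ with $\neg p$. If $\alpha$ is $x=y$, label $x$ with $p$ and $y$ with $\neg p$. If $\alpha$ is $\bot$, use no labels. Let $\chi_u$ be the conjunction of the labels of $u$ and the formulas $\Dia\chi_v$ for the children $v$ of $u$. Put $\ax(T,\alpha)=\chi_r\to\bot$, where $r$ is the root. This is a Sahlqvist formula. The next two lemmas are standard in substance.

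\begin{lemma}\label{lem:corr}
A frame validates $\ax(T,\alpha)$ iff it satisfies $(T,\alpha)$.
\end{lemma}
\begin{proof}
A world satisfying $\chi_r$ gives a homomorphism $f$ from $T$ under which all labels are true, and then $f(\alpha)$ is false. Conversely, if $f(\alpha)$ is false, make $p$ true everywhere except at $f(y)$; for the head $\bot$ any valuation will do. Then $\chi_r$ holds at $f(r)$.
\end{proof}

\begin{lemma}\label{lem:basis}
If $\Gamma$ is a basis for $\Phi$, then $\Log(\Phi)=\K\oplus\ax(\Gamma)$. Moreover, the serial frames of $\Phi$ and of $\Theta$ have the same logic.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:corr} and Sahlqvist's theorem, $\K\oplus\ax(\Gamma)=\Log(\Theta)\subseteq\Log(\Phi)$. For the converse, let $\varphi$ be refuted at a world $w$ of a frame $F$ satisfying $\Theta$. Let $U$ be the unravelling of $F$ from $w$, with projection $\pi:U\to F$.

Each $\alpha\in U^\Phi$ lies in $T^\Phi$ for some finite subtree $T$, so $\pi(\alpha)$ is true in $F$. Hence $\bot\notin U^\Phi$, and $\pi$ induces a homomorphism to $F$ from the quotient $G$ determined by $U^\Phi$. It is a bounded morphism, because every successor of $\pi(u)$ is the image of a child of $u$. So $G$ satisfies $\Phi$ and refutes $\varphi$. If $F$ is serial, so is $G$.
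\end{proof}

\begin{example}\label{ex:dif}
Let $\Phi$ consist of transitivity and the clause displayed in the introduction. Then $\Phi$ implies the tree clause $zRx\wedge xRy\wedge zRw\to xRw$. In any tree, this clause and transitivity force an edge from every non-leaf to every non-root. The resulting frame satisfies $\Phi$, so the two clauses form a basis. Hence
$\Log(\Phi)=\mathbf{K4}\oplus\bigl(\Dia(\Dia\top\wedge\Box p)\to\Box p\bigr)$.
\end{example}

\subsection{Spines and forks}

Let $x$ and $y$ be the nodes of the head of a tree clause, in that order; for the head $\bot$, take both to be the root. The \emph{spine} consists of $x$, $y$ and their ancestors. Let $m$ be the last node common to the paths from the root to $x$ and to $y$. The spine has three \emph{legs}: the \emph{stem} from the root to $m$, and the two \emph{arms} from $m$ to $x$ and from $m$ to $y$. The \emph{shape} of the clause is the pair $(h,j)$ of the lengths of the arms.

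\begin{lemma}[Extension]\label{lem:ext}
Let $g$ be a homomorphism from the spine of $(T,\alpha)$ to a frame. If each $g(u)$ starts a walk of length $\hgt(u)$, then $g$ extends to $T$.
\end{lemma}
\begin{proof}
Suppose that $v$ is off the spine and its nearest spine ancestor $u$ is at distance $i$. Send $v$ to the world reached after $i$ steps of a fixed such walk from $g(u)$.
\end{proof}

Call $(T,\alpha)$ \emph{reduced} if every node has at most one child off the spine, and every leaf has level at least $\min(\lev(x),\lev(y))$.

\begin{lemma}\label{lem:red}
Every tree clause $(T,\alpha)$ is equivalent to a reduced clause $(T_0,\alpha)$, where $T_0$ is a subtree of $T$ with the same spine.
\end{lemma}
\begin{proof}
Choose a child of maximal height for every non-leaf, and let $T_0$ be the closure of the spine under chosen children. Nodes of $T_0$ have the same heights in $T_0$ and in $T$. So Lemma~\ref{lem:ext} gives a homomorphism $T\to T_0$ fixing the spine, and the two clauses are equivalent. Every leaf of $T_0$ has level $\lev(u)+\hgt(u)$ for some spine node $u$, which is at least $\min(\lev(x),\lev(y))$.
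\end{proof}

A reduced tree is a spine with at most one path hanging from each of its nodes. It thus has at most $2i+2$ nodes of level $i$, and no more leaves than spine nodes. We write $\Theta_n$ for the set of reduced members of $\Theta$ of height at most $n$, taken up to isomorphism. This set is finite, and it is computable from $n$ and $\Phi$ when $\Phi$ is finite.

The following clauses are taken from Hemaspaandra and Schnoor~\cite{HS}.

\begin{definition}
$\Fk(h,j,N)$ is the tree clause of shape $(h,j)$ which says: if $m$ ends a walk of length $N$, and $mR^hu$ and $mR^jv$, and both $u$ and $v$ start walks of length $N$, then $uRv$.
\end{definition}

\begin{lemma}\label{lem:fork}
A clause $(T,xRy)$ of shape $(h,j)$ implies $\Fk(h,j,N)$ for all $N\ge\hgt(T)$. Also, $\Fk(h+1,j+1,N)$ implies $\Fk(h,j,N+1)$.
\end{lemma}
\begin{proof}
For the first claim, map the stem to the end of the walk into $m$, map the arms to the walks from $m$ to $u$ and $v$, and apply Lemma~\ref{lem:ext}. For the second, apply the given clause at the predecessor of $m$ on the walk into $m$.
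\end{proof}

\section{Theories that fail on the line}\label{sec:off}

In this section $\Phi$ is a possibly infinite Horn theory with $\Z\not\models\Phi$. Let $S$ be the set of shapes of those members of $\Theta$ whose head is an $R$-atom. By Lemma~\ref{lem:fork}, $(h,j)\in S$ iff $\Fk(h,j,N)\in\Theta$ for all large $N$, and $(h+1,j+1)\in S$ implies $(h,j)\in S$.

\subsection{Shortcuts}

\begin{lemma}\label{lem:cases}
One of the following holds:
\begin{enumerate}
\item[(a)] $(0,q+1)\in S$ for some $q\ge1$;
\item[(b)] $S\subseteq\{0,1\}^2$, and $S$ contains $(0,0)$ or $(1,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta=\{j-h\mid(h,j)\in S\}$. For $\delta\in\Delta$, the set $S$ contains $(0,\delta)$ if $\delta\ge0$, and $(-\delta,0)$ if $\delta\le0$. We first show that
\begin{equation}\label{eq:delta}
 (h,j)\in S\text{ and }\delta\in\Delta\quad\text{imply}\quad j-h\delta\in\Delta.
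\end{equation}
Let $P$ be the path on $\{-M,\dots,M\}$, with $M$ large, and let $f$ be a homomorphism from $P$ to a frame satisfying $\Phi$. The fork for $\delta$ gives $f(i)Rf(i+\delta)$ whenever $|i|\le h|\delta|$. So $f(0)R^hf(h\delta)$ and $f(0)R^jf(j)$, and the fork of shape $(h,j)$ gives $f(h\delta)Rf(j)$. Thus $(P,(h\delta)Rj)\in\Theta$, which proves (\ref{eq:delta}).

Next, $\Delta\not\subseteq\{1\}$. Indeed, a clause of $\Phi$ fails in $\Z$, so for large $M$ the set $P^\Phi$ contains an atom that is false in $\Z$ and does not mention $M$. If this atom is an $R$-atom, we are done. If it is $i=i'$, then $i'R(i+1)\in P^\Phi$, and $i+1-i'\ne1$. If it is $\bot$, then $(P,0R0)\in\Theta$.

If $\Delta$ has an element greater than $1$, then (a) holds. Otherwise fix $\delta\in\Delta$ with $\delta\le0$, and let $(h,j)\in S$. By (\ref{eq:delta}), $j\le j-h\delta\le1$. If $h\ge2$, then $j-h\le-1$, and (\ref{eq:delta}) puts $j-h(j-h)\ge2$ into $\Delta$, a contradiction. So $S\subseteq\{0,1\}^2$ and $\delta\in\{0,-1\}$, which gives (b).
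\end{proof}

\begin{definition}
A \emph{shortcut clause} is a clause $\kappa$ of one of the three forms below. The frame $T[\kappa]$ is obtained by adding the indicated edges to the tree $T$.
\begin{itemize}
\item $\Fk(0,q+1,N)$ with $q\ge1$: an edge from $u$ to each descendant $v$ at a distance $1+iq$, $i\geq 0$, provided $\lev(u)\ge N$ and $\hgt(v)\ge N$.
\item $\Fk(0,0,N)$: a loop at each $u$ with $\lev(u)>N$ and $\hgt(u)\ge N$.
\item $\Fk(1,0,N)$: an edge to its parent from each $u$ with $\lev(u)>N$ and $\hgt(u)\ge N$.
\end{itemize}
We write $(T,\alpha)\preceq_\kappa(T',\alpha')$ if some homomorphism $f:T\to T'[\kappa]$ has $f(\alpha)=\alpha'$.
\end{definition}

\begin{lemma}\label{lem:sound}
If $c\preceq_\kappa c'$, then $\kappa$ and $c$ together imply $c'$.
\end{lemma}
\begin{proof}
It suffices to check that a homomorphism $g$ from a tree $T$ to a frame satisfying $\kappa$ preserves the edges of $T[\kappa]$. For the last two forms this is one application of $\kappa$. For the first we use induction on $i$, the case $i=0$ being trivial. If $i>0$, let $v'$ be the ancestor of $v$ at distance $q$. Then $g(u)Rg(v')R^qg(v)$ by the induction hypothesis, and $\kappa$ gives $g(u)Rg(v)$.
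\end{proof}

\begin{lemma}\label{lem:wqo}
There are a shortcut clause $\kappa\in\Theta$ and an $n\ge1$ such that every $c\in\Theta$ satisfies $c_0\preceq_\kappa c$ for some $c_0\in\Theta_n$.
\end{lemma}
\begin{proof}
In case (a) of Lemma~\ref{lem:cases}, choose $\kappa=\Fk(0,q+1,N)$ in $\Theta$. In case (b), choose $\Fk(0,0,N)$ or $\Fk(1,0,N)$ in $\Theta$. We show that every infinite sequence $c_1,c_2,\dots$ in $\Theta$ has $c_r\preceq_\kappa c_t$ for some $r<t$. This suffices. It implies that some finite subset of $\Theta$ has a member $\preceq_\kappa$-below each $c\in\Theta$, and Lemma~\ref{lem:red} lets us take these members to be reduced.

By passing to a subsequence, we may assume that all heads are of the same kind, and that each of the three legs is either \emph{short} or \emph{long}. A short leg has the same length in all clauses. A long leg has strictly increasing lengths, all at least $2N+2$ and, in case (a), all congruent modulo $q$.

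Call a spine node \emph{marked} if it is the root, lies on a short leg, or is one of the last $N+1$ nodes of a long leg. The ends of all legs are marked, and the marked nodes of any two clauses correspond in the obvious way. By Dickson's lemma, we may assume that the heights of corresponding marked nodes do not decrease along the sequence.

Let $c_1=(T,\alpha)$. Choose $c_t=(T',\alpha')$, with $t>1$, so that each long leg of $T'$ is longer than that of $T$ by at least $\hgt(T)$. We map the spine of $T$ into $T'[\kappa]$ so that Lemma~\ref{lem:ext} applies.
\begin{itemize}
\item \emph{Case (a).} Send marked nodes to the corresponding marked nodes. Consider a long leg $z_0,\dots,z_a$ of $T$ and its counterpart $z'_0,\dots,z'_b$. For $i<a-N$, send $z_i$ to $z'_i$, which has height at least $b-a\ge\hgt(T)$. Each edge of the leg then goes to an edge of $T'$, except that $(z_{a-N-1},z_{a-N})$ goes to $(z'_{a-N-1},z'_{b-N})$. These two nodes are at distance $1+(b-a)$, and $q$ divides $b-a$. The first has level at least $N$, and the second has height at least $N$. So they form an edge of $T'[\kappa]$.

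\item \emph{Case (b).} Both arms are short. For $R$-heads this is because $S\subseteq\{0,1\}^2$, and for $\bot$ it is trivial. Suppose that a member of $\Theta$ has head $x=y$ and shape $(h,j)$ with $h\ge1$. The same tree with head $x^-Ry$, where $x^-$ is the parent of $x$, gives a member of shape $(h-1,j)$. So $h\le2$, and symmetrically $j\le2$.

If the stem is also short, all spine nodes are marked and we are done. Otherwise let the stems be $z_0,\dots,z_a$ and $z'_0,\dots,z'_b$. Send the marked nodes other than the root to the corresponding nodes. The image $z'_{b-N}$ of $z_{a-N}$ has level greater than $N$ and height at least $N$, so it lies on a closed walk of length $2$ in $T'[\kappa]$. Map $z_{a-N-1},\dots,z_0$ backwards around this walk. Their images start arbitrarily long walks.
\end{itemize}
In both cases $c_1\preceq_\kappa c_t$.
\end{proof}

\subsection{Computing a basis}

Lemma~\ref{lem:wqo} gives no bound on $n$. For finite $\Phi$ we can nevertheless recognise a suitable pair $(\kappa,n)$. We use the decidability of the monadic second-order theory of finite trees~\cite{Don,TW}.

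\begin{theorem}\label{thm:offline}
Every Horn theory $\Phi$ with $\Z\not\models\Phi$ has a finite basis. If $\Phi$ is finite, a finite basis can be computed from it.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:sound} and~\ref{lem:wqo}, some $\{\kappa\}\cup\Theta_n$ is a basis. Now let $\Phi$ be finite. For a shortcut clause $\kappa\in\Theta$, a number $n\ge1$ and a tree $T$, put
\[
 C(T)=\{\alpha\mid c_0\preceq_\kappa(T,\alpha)\text{ for some }c_0\in\Theta_n\}.
\]
This set contains the edges of $T$. By Lemma~\ref{lem:sound}, $\{\kappa\}\cup\Theta_n$ implies $(T,\alpha)$ for all $\alpha\in C(T)$. Call $(\kappa,n)$ \emph{adequate} if, for every tree $T$, either $\bot\in C(T)$ or $C(T)$ is closed under $\Phi\cup\Eq$.

If $(\kappa,n)$ is adequate, then for every $T$ either $\bot\in C(T)$ or $T^\Phi\subseteq C(T)$, so $\{\kappa\}\cup\Theta_n$ is a basis. The pair given by Lemma~\ref{lem:wqo} is adequate, since for it $C(T)=\{\alpha\mid(T,\alpha)\in\Theta\}$, and this set contains $\bot$ or equals $T^\Phi$.

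The edges of $T[\kappa]$ are definable in $T$ by a monadic second-order formula. Since $\Theta_n$ is finite, $C(T)$ is first-order definable from them. Both definitions are effective and independent of $T$, so adequacy is decidable. We enumerate the pairs $(\kappa,n)$ with $\kappa\in\Theta$ until we find an adequate one.
\end{proof}

\section{Sentences that hold on the line}\label{sec:on}

In this section $\Phi$ is a Horn sentence with $\Z\models\Phi$, and $k\ge3$ bounds the number of variables in each of its clauses. The level function is a homomorphism from any tree $T$ to $\Z$. Hence $\bot\notin T^\Phi$, every $uRv\in T^\Phi$ has $\lev(v)=\lev(u)+1$, and every equality $u=v$ in $T^\Phi$ has $\lev(v)=\lev(u)$. In both cases we call $\lev(u)$ the \emph{level of the atom}.

\subsection{Locality}

\begin{lemma}\label{lem:local}
There is a set $\Phi'$ of clauses such that, for every tree $T$ of height at least $k$, the set $T^\Phi$ is the closure of the edges of $T$ under $\Phi'\cup\Eq$. In each step of a derivation using $\Phi'\cup\Eq$, the nodes involved are connected through the premises, and their levels differ by less than $k$.
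\end{lemma}
\begin{proof}
Regard the body of a clause as a graph on all the variables of the clause. A clause whose body has no homomorphism to $\Z$ never applies in $T^\Phi$, so we discard it. In a remaining clause the head is not $\bot$. Its variables lie in one connected component of the body, since otherwise we could shift one component along $\Z$ and falsify the head. Every other component maps to a path with $k$ nodes, and hence to $T$. Deleting these components gives $\Phi'$. The last claim holds because the bodies in $\Phi'\cup\Eq$ are connected and have at most $k$ variables.
\end{proof}

From now on, derivations in trees of height at least $k$ use $\Phi'\cup\Eq$. Put $N=2k$.

\begin{lemma}\label{lem:one-two}
If some tree does not satisfy $\Phi$, then $\Fk(1,2,N)\in\Theta$.
\end{lemma}
\begin{proof}
Such a tree violates a clause of $\Phi'$. The image of its body induces a tree $T_1$ of height less than $k$, in which the instance $\alpha$ of the head is false. Add a new child to every node of $T_1$, and a new path of length $k$ at the root. The resulting tree $T_2$ has height $k$, so $\alpha\in T_2^\Phi$.

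If $\alpha$ is $x=y$, replace it by $xRy'$ for a child $y'$ of $y$. In either case we obtain a member of $\Theta$ with body $T_2$, an $R$-head, and shape $(h,h+1)$ for some $1\le h<k$. Lemma~\ref{lem:fork} gives $\Fk(h,h+1,k)$, then $\Fk(1,2,k+h-1)$, and hence $\Fk(1,2,N)$.
\end{proof}

If every tree satisfies $\Phi$, then every member of $\Theta$ holds in all frames, and any subset of $\Theta$ is a basis. In the next four lemmas we therefore assume that $\Fk(1,2,N)\in\Theta$.

\begin{definition}
Let $T$ be a tree of height at least $k$, and fix a level $L\ge N$. A \emph{strand} consists of a node of level $L$ and all its descendants. Two strands are \emph{linked} if some atom of $T^\Phi$ with level in $[L,L+k]$ has one node in each. We write $u\approx v$ if $u$ and $v$ lie in the same strand, or in strands joined by a chain of links.
\end{definition}

The next two lemmas say that $\approx$ determines the edges far enough below level $L$, as long as no branch is about to end.

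\begin{lemma}[Separation]\label{lem:sep}
The nodes of any atom in $T^\Phi$ of level at least $L$ are $\approx$-equivalent.
\end{lemma}
\begin{proof}
We use induction on derivations. The claim is immediate for edges of $T$ and for atoms of level at most $L+k$. Any other atom is derived from premises of level at least $L$ which connect its nodes, by Lemma~\ref{lem:local}.
\end{proof}

\begin{lemma}[Merging]\label{lem:merge}
Suppose that there are at most $s$ strands and that no leaf has its level in $[L,L')$. Let $L+k+s\le i<L'-N$. If $u\approx v$, $\lev(u)=i$ and $\lev(v)=i+1$, then $uRv\in T^\Phi$.
\end{lemma}
\begin{proof}
Say that $a$ \emph{sees} $b$ if $aRb\in T^\Phi$. We only consider nodes with level in $[L,i+1]$. All of them have level and height at least $N$, so $\Fk(1,2,N)$ gives:
\begin{equation}\label{eq:sib}
 \text{if some node sees both $a$ and $b$, then $a$ sees every child of $b$.}
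\end{equation}
Call a nonempty set of strands \emph{covered at level $t$} if some node of level $t$ sees all nodes of level $t+1$ in these strands. Suppose this holds with $L\le t<i$. By (\ref{eq:sib}), each node of level $t+1$ in these strands sees each node of level $t+2$ in them. In particular, the set is also covered at level $t+1$. We use this observation three times.

First, a single strand is covered at level $L$ by its root. So within a strand, each node of level $t\le i$ sees each node of level $t+1$.

Second, let distinct strands $A$ and $B$ be linked by an atom of level $t\le L+k$, with nodes $a\in A$ and $b\in B$. If the atom is an equality, then $a$ covers $\{A,B\}$ at level $t$. If it is $aRb$, then $a$ sees $b$ and all nodes of level $t+1$ in $A$. By (\ref{eq:sib}), $b$ sees all nodes of level $t+2$ in $A$, and it also sees those in $B$. In either case $\{A,B\}$ is covered at level $L+k+1$.

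Third, suppose that two sets with a common strand are both covered at level $t<i$. Any node of level $t+1$ in the common strand then covers their union at level $t+1$.

Adding one linked strand at a time, we find that each $\approx$-class is covered at level $L+k+s-1$, and so at level $i-1$. The lemma follows from (\ref{eq:sib}).
\end{proof}

\subsection{Bounding the clauses}

We first bound the level of the head, and then the height of the tree. Put $D=4N+k+3$.

\begin{lemma}\label{lem:top}
Every member of $\Theta$ follows from the members whose heads have level less than $D$.
\end{lemma}
\begin{proof}
Let $(T,\alpha)\in\Theta$, where $\alpha$ has level $\ell\ge D$. By induction on $\ell$, it suffices to derive this clause from members of $\Theta$ with heads of smaller level. By Lemma~\ref{lem:red} we may assume that it is reduced.

Take $L=N$. There are at most $s=2N+2$ strands, and no leaf has level less than $L'=\ell$. The level $i=\ell-N-1$ satisfies $L+k+s\le i<L'-N$. By Lemma~\ref{lem:sep}, the nodes of $\alpha$ lie in a single $\approx$-class $X$.

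Let $T'$ consist of a new path $p_{i-k},\dots,p_i$ and the nodes of $X$ of level greater than $i$. The nodes of $X$ of level $i+1$ become the children of $p_i$, and they keep their subtrees. For $u\in X$ of level $t\ge i-k$, put $f(u)=p_t$ if $t\le i$, and $f(u)=u$ otherwise.

We claim that $f(\beta)\in T'^{\,\Phi}$ for every $\beta\in T^\Phi$ with nodes in $X$ and level at least $i-k$. We use induction on the derivation of $\beta$. If $\beta$ is an edge of $T$ or has level at most $i$, then $f(\beta)$ is an edge of $T'$ or a trivial equality. Otherwise, by Lemma~\ref{lem:local}, the premises of $\beta$ are connected and have levels greater than $i-k\ge L$. Their nodes lie in $X$ by Lemma~\ref{lem:sep}. Since $\hgt(T')\ge k$, the same clause derives $f(\beta)$ from their images. This proves the claim.

Thus $(T',\alpha)\in\Theta$, and in $T'$ the atom $\alpha$ has level $N+k+1<\ell$. Fix $w\in X$ of level $i$. By Lemma~\ref{lem:merge}, $(T,wRv)\in\Theta$ for every $v\in X$ of level $i+1$, and these heads have level $i<\ell$.

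Let $g$ be a homomorphism from $T$ to a frame satisfying $(T',\alpha)$ and all these clauses. Send each $p_t$ to the $g$-image of the node of level $t$ on the path to $w$, and send every other node $v$ of $T'$ to $g(v)$. This is a homomorphism from $T'$, so $g(\alpha)$ is true.
\end{proof}

\begin{lemma}\label{lem:bottom}
Let $s=2D+1$, $B=2k+s+N+1$ and $n=D+(s+1)B$. Every member of $\Theta$ whose head has level less than $D$ follows from $\Theta_n$.
\end{lemma}
\begin{proof}
Let $(T,\alpha)$ be such a clause. We may assume that it is reduced and that $\hgt(T)>n$. Its spine has at most $s$ nodes, so $T$ has at most $s$ leaves. Hence one of the intervals $[D+tB,D+(t+1)B)$, $0\le t\le s$, contains the level of no leaf. Call this interval $[L,L')$, and let $T_0$ consist of the nodes of level at most $L'$. As $L'\le n$, it suffices by Lemma~\ref{lem:red} to prove that $\alpha\in T_0^\Phi$.

Define $\approx$ at level $L$ using the links of $T_0^\Phi$, and extend it to $T$ by putting each deeper node into the strand of its ancestors. There are at most $s$ strands. Put $M=L+k+s$, so that $L'-N=M+k+1$. Lemma~\ref{lem:merge}, applied to $T_0$, gives the following.
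\begin{itemize}
\item[($*$)] If $u\approx v$, $\lev(u)\in[M,M+k]$ and $\lev(v)=\lev(u)+1$, then $uRv\in T_0^\Phi$.
\end{itemize}
We prove by induction on derivations that every $\beta\in T^\Phi$, of level $t$ say, has two properties:
\begin{itemize}
\item[(i)] if $t\ge L$, then the nodes of $\beta$ are $\approx$-equivalent;
\item[(ii)] if $t\le M$, then $\beta\in T_0^\Phi$.
\end{itemize}
Both are clear for edges of $T$. Let $\beta$ be derived by a clause of $\Phi'\cup\Eq$. If $t>L+k$, then (i) follows from (i) for the premises, as in Lemma~\ref{lem:sep}.

Now consider (ii). If $\beta$ is an $R$-atom of level $M$, then (ii) follows from (i) and ($*$), because $M>L+k$. There remain $R$-atoms with $t<M$ and equalities with $t\le M$. All nodes involved in the step have level less than $M+k$, so they lie in $T_0$. Each $R$-premise belongs to $T_0^\Phi$, either by (ii) or by (i) and ($*$). Equality premises occur only in $\Eq$. They have level $t$ if $\beta$ is an equality, and level at most $t+1$ if $\beta$ is an $R$-atom. So their levels are at most $M$, and they belong to $T_0^\Phi$ by (ii). The same clause therefore derives $\beta$ in $T_0^\Phi$.

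Finally, if $L\le t\le L+k$, then (i) follows from (ii) and the definition of $\approx$. This completes the induction. Since $\alpha$ has level less than $D\le M$, property (ii) gives $\alpha\in T_0^\Phi$.
\end{proof}

\begin{theorem}\label{thm:online}
Let $\Phi$ be a Horn sentence with $\Z\models\Phi$ whose clauses have at most $k\ge3$ variables each. Then $\Theta_n$ is a basis for $\Phi$, where $n=9k+3+(18k+8)(22k+8)$.
\end{theorem}
\begin{proof}
If every tree satisfies $\Phi$, there is nothing to prove. Otherwise combine Lemmas~\ref{lem:one-two}, \ref{lem:top} and~\ref{lem:bottom}.
\end{proof}

\section{Finite axiomatisations}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an algorithm which, given a universal Horn sentence $\Phi$ in one binary relation and equality, returns a finite set $\Sigma$ of Sahlqvist formulas in one variable such that $\Log(\Phi)=\K\oplus\Sigma$.
\end{theorem}
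\begin{proof}
Let $k\geq 3$ bound the number of variables in each clause. Every subframe of $\Z$ with at most $k$ points is isomorphic to a subframe of the path with $2k$ nodes, so we can decide whether $\Z\models\Phi$. Compute a finite basis $\Gamma$ by Theorem~\ref{thm:offline} or Theorem~\ref{thm:online}. By Lemma~\ref{lem:basis}, we can return $\ax(\Gamma)$.
\end{proof}

Modal definability of arbitrary first-order sentences is undecidable~\cite{CC}. For Horn sentences, this and similar questions reduce to entailment between finite sets of Horn clauses, which is decidable by forward chaining.

\begin{corollary}\label{cor:dec}
Let $\Phi$ and $\Psi$ be Horn sentences.
\begin{enumerate}
\item The class of all frames validating $\Log(\Phi)$ is defined by a Horn sentence computable from $\Phi$.
\item It is decidable whether $\Log(\Phi)\subseteq\Log(\Psi)$.
\item It is decidable whether $\Phi$ is modally definable.
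\end{enumerate}
\end{corollary}
\begin{proof}
Compute a finite basis $\Gamma$ for $\Phi$. By Lemmas~\ref{lem:corr} and~\ref{lem:basis}, the frames validating $\Log(\Phi)$ are those satisfying $\Gamma$. So the inclusion holds iff $\Psi$ implies $\Gamma$. A class is modally definable iff it contains all frames validating its logic, which here means that $\Gamma$ implies $\Phi$.
\end{proof}

Horn clauses that are not tree-shaped arise naturally in tense logic.

\begin{corollary}
Extend minimal tense logic by finitely many axioms of the form $\Dia_1\cdots\Dia_rp\to\Dia_0p$, where $r\ge0$ and each $\Dia_i$ is the future or the past diamond. The theorems without past operators form a finitely axiomatisable modal logic.
\end{corollary}
\begin{proof}
Each axiom is a Sahlqvist formula of the tense language. It corresponds to a Horn clause whose body is a path with edges in either direction. If $\Phi$ is the set of these clauses, then the theorems in question form $\Log(\Phi)$, by Sahlqvist's theorem for tense logic.
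\end{proof}

\section{Infinite theories and several relations}\label{sec:limits}

Theorem~\ref{thm:offline} does not require $\Phi$ to be finite. It follows that the Horn theories that fail on the line define only countably many logics. Each of these is the logic of a Horn sentence, and is thus decidable by~\cite{MO}. We now show that finiteness is essential in Theorem~\ref{thm:online}.

\begin{theorem}\label{thm:continuum}
For $X\subseteq\{1,2,\dots\}$, let
\[
 \Lambda_X=\K\oplus\{\Dia^{n+3}\top\to\Box^n(\Dia\Box p\to\Box\Box p)\mid n\in X\}.
\]
Each $\Lambda_X$ is the logic of an equality-free Horn theory that holds on the line. These logics are pairwise distinct, and $\Lambda_X$ is finitely axiomatisable only if $X$ is finite.
\end{theorem}
\begin{proof}
Let the tree $T_n$ consist of a root with two branches $a_1,\dots,a_{n+3}$ and $b_1,\dots,b_{n+2}$, together with a further child $x$ of $b_n$. The $n$th axiom is equivalent to $\ax(c_n)$ for $c_n=(T_n,xRb_{n+2})$, and $c_n$ holds in $\Z$. So $\Lambda_X=\Log(\{c_n\mid n\in X\})$.

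The frame $T_n$ violates $c_n$. We claim that it satisfies $c_t$ for every other $t\ge1$. Suppose that $f:T_t\to T_n$ falsifies the head of $c_t$. Then $f(x)$ and $f(b_{t+1})$ are distinct children of $f(b_t)$, which is not the root since $t\ge1$. So $f(b_t)=b_n$. Hence $t<n$, and the root of $T_t$ is sent to $b_{n-t}$. But this node has height $t+2$, whereas $T_t$ has height $t+3$, a contradiction.

The axioms are therefore independent, and both remaining claims follow.
\end{proof}

This example relies on branches that end, and it has no analogue over serial frames.

\begin{theorem}\label{thm:serial}
For every Horn theory $\Phi$, the logic of the serial frames satisfying $\Phi$ is finitely axiomatisable.
\end{theorem}
\begin{proof}
It suffices to find a finite $\Gamma\subseteq\Theta$ that implies $\Theta$ over serial frames. The logic is then $\K\oplus(\{\Dia\top\}\cup\ax(\Gamma))$, by Lemma~\ref{lem:basis} and Sahlqvist's theorem. By Theorem~\ref{thm:offline}, we may assume that $\Z\models\Phi$.

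Over serial frames, Lemma~\ref{lem:ext} allows us to replace the body of a tree clause by its spine. A member of $\Theta$ with an $R$-head is then determined by the length $d$ of its stem and its shape $(h,h+1)$. Call this clause $c(d,h)$. It is trivial if $h=0$, so let $h\ge1$.

Clearly $c(d,h)$ implies $c(d+1,h)$. It implies $c(d+h-1,1)$, by letting the arms share their first $h-1$ edges. It also implies $c(d,h+1)$. To see this, consider arms $m,x_1,\dots,x_{h+1}$ and $m,y_1,\dots,y_{h+2}$. By $c(d,h)$, the world $x_h$ is a common predecessor of $x_{h+1}$ and $y_{h+1}$. Then $c(d+h-1,1)$ gives $x_{h+1}Ry_{h+2}$.

Clauses with equality heads have shapes $(h,h)$, and the same three implications hold for the same reasons. By Dickson's lemma, finitely many clauses of each kind imply all the others.
\end{proof}

Finally, Theorem~\ref{thm:main} is specific to a single relation.

\begin{proposition}\label{prop:two}
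The bimodal logic of the Horn sentence with the clauses
\[
 zR_1x\to xR_2z\qquad\text{and}\qquad zR_1w\wedge xR_2w\to xR_2z
\]
is not finitely axiomatisable.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:corr} and~\ref{lem:basis} hold for two relations with the same proofs, where each edge of a tree now belongs to exactly one relation. The sentence implies the clauses $d_n:\ zR_1^nx\to xR_2z$ for $n\ge1$.

Closing a tree under the clauses $d_n$ gives a model of the sentence. Indeed, if $zR_1w$, then no $R_2$-edge of the tree enters $w$. So $xR_2w$ means that $wR_1^nx$ for some $n\ge1$, and then $xR_2z$. The clauses $d_n$ thus form a basis, and the logic is axiomatised by the formulas $p\to\Box_1^n\Dia_2p$.

These formulas are independent. On $\{0,\dots,n\}$, let $R_1$ be the successor relation and let $R_2=\{(x,z)\mid z<x\}\setminus\{(n,0)\}$. This frame satisfies $d_t$ exactly when $t\ne n$.
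\end{proof}

\section{Conclusion and related work}\label{sec:related}

Every universal Horn sentence about one relation has the same modal logic as a finite set of tree clauses, and such a set can be computed. Outside the theories that hold on the line, this finiteness is a property of all Horn theories. On the line it depends on the locality of a finite set of clauses.

\paragraph{\em Related work.}
Hemaspaandra and Schnoor~\cite{HS} began the systematic study of the logics of Horn classes. They proved a complexity dichotomy using fork clauses and tree-like models. Michaliszyn and Otop~\cite{MO} (see also~\cite{MOK}) proved their conjecture that these logics are decidable, by classifying the Horn closures of trees. The use of such closures in Lemma~\ref{lem:basis} comes from this line of work. So does the idea of distinguishing cases by the edges forced deep inside a tree. Those papers concern satisfiability. An axiomatisation must in addition generate every edge of every closure, including those near the root and the leaves, and Theorem~\ref{thm:continuum} shows that these edges can be the obstacle. For universal sentences that are not Horn, Michaliszyn~\cite{Mic} has shown that one cannot even decide whether the logic is decidable.

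On the side of axiomatisation, Balbiani, Shapirovsky and Shehtman~\cite{BSS} and Kikot~\cite{Kik15} generalised the example of Hughes~\cite{Hug}. In Kikot's class of conditions, the logic is finitely axiomatisable exactly when the condition is modally definable. For Horn sentences the first property always holds, while the second may fail. Modal definability of Horn formulas was studied by Kikot in~\cite{Kik11}, and we make no claim of priority for Corollary~\ref{cor:dec}(3).

\paragraph{\em Future work.}
For sentences that hold on the line, Theorem~\ref{thm:online} bounds the modal depth of the axioms quadratically in the number of variables. For the other sentences our algorithm terminates, but we have given no bound, and it would be useful to know whether a polynomial one exists. The exact complexity of the problems in Corollary~\ref{cor:dec} remains to be determined. In view of Proposition~\ref{prop:two}, one may also ask whether finite axiomatisability is decidable for Horn sentences with several relations.

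\begin{thebibliography}{99}

\bibitem{BSS} P.~Balbiani, I.~Shapirovsky and V.~Shehtman. Every world can see a Sahlqvist world. In \emph{Advances in Modal Logic 6}, pages 69--85. College Publications, 2006.

\bibitem{BRV} P.~Blackburn, M.~de Rijke and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{CC} A.~Chagrov and L.~Chagrova. The truth about algorithmic problems in correspondence theory. In \emph{Advances in Modal Logic 6}, pages 121--138. College Publications, 2006.

\bibitem{Don} J.~Doner. Tree acceptors and some of their applications. \emph{Journal of Computer and System Sciences}, 4:406--451, 1970.

\bibitem{HS} E.~Hemaspaandra and H.~Schnoor. On the complexity of elementary modal logics. In \emph{STACS}, 2008. Full version: arXiv:0802.1884.

\bibitem{Hod} I.~Hodkinson. Hybrid formulas and elementarily generated modal logics. \emph{Notre Dame Journal of Formal Logic}, 47(4):443--478, 2006.

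\bibitem{Hug} G.~E. Hughes. Every world can see a reflexive world. \emph{Studia Logica}, 49:175--181, 1990.

\bibitem{Kik11} S.~Kikot. On modal definability of Horn formulas. In \emph{Topology, Algebra and Categories in Logic (TACL)}, 2011.

\bibitem{Kik15} S.~Kikot. A dichotomy for some elementarily generated modal logics. \emph{Studia Logica}, 103, 2015. arXiv:1406.5700.

\bibitem{Mic} J.~Michaliszyn. Decidability of elementary modal logics is undecidable. arXiv:2611.11199, 2026.

\bibitem{MO} J.~Michaliszyn and J.~Otop. Decidable elementary modal logics. In \emph{LICS}, 2012.

\bibitem{MOK} J.~Michaliszyn, J.~Otop and E.~Kiero\'nski. On the decidability of elementary modal logics. \emph{ACM Transactions on Computational Logic}, 17(1):2:1--2:47, 2015.

\bibitem{Sah} H.~Sahlqvist. Completeness and correspondence in the first and second order semantics for modal logic. In \emph{Proceedings of the Third Scandinavian Logic Symposium}, pages 110--143. North-Holland, 1975.

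\bibitem{TW} J.~W. Thatcher and J.~B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. \emph{Mathematical Systems Theory}, 2:57--81, 1968.

\end{thebibliography}
\end{document}
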